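\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cT}{\mathcal T}
\newcommand{\e}{\varepsilon}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[Relaxation in non-Maxwellian models of wealth]{EXPONENTIAL RELAXATION IN LINEAR AND NONLINEAR NON-MAXWELLIAN MODELS OF WEALTH DISTRIBUTION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the two Fokker--Planck equations for the distribution of wealth that Furioli, Pulvirenti, Terraneo and Toscani derived from a kinetic model with interaction kernel $(vw)^\delta$, $0<\delta\le1$. For the linear equation we identify the optimal rate of convergence in relative entropy. When $\delta<1$ it is strictly larger than the known rate, and it holds uniformly over all initial probability measures. For the nonlinear equation, whose large-time behavior was left open, we prove existence, uniqueness and exponential convergence at an explicit rate, for all values of the parameters. When $\delta<1$ the initial datum only needs a finite mean. The proof rests on an $H$-theorem for the relative entropy between Lorenz curves.
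\end{abstract}

\section{Introduction}

Kinetic theory explains the Pareto tails of wealth distributions as the outcome of many small trades. In the models of Bouchaud and M\'ezard \cite{BM} and of Cordier, Pareschi and Toscani \cite{CPT}, the frequency of a trade does not depend on the wealths $v,w$ involved. Furioli, Pulvirenti, Terraneo and Toscani \cite{FPTT} made it proportional to $(vw)^\delta$, with $0<\delta\le1$, and obtained two Fokker--Planck equations on $\R_+=(0,\infty)$. Trading with a fixed market gives, in suitable time units, the linear equation
\begin{equation}\label{lin}
\partial_tf=\partial_w^2(w^{2+\delta}f)+\mu\,\partial_w\big(w^\delta(w-m)f\big),
\end{equation}
where $\mu,m>0$. Trading among the agents themselves gives the nonlinear equation
\begin{equation}\label{nl}
\partial_tf=m_\delta(t)\,\partial_w^2(w^{2+\delta}f)+\mu\,\partial_w\big(w^\delta(m_\delta(t)w-m_{1+\delta}(t))f\big),
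\end{equation}
where $m_k(t)=\int w^kf(t,dw)$. The equilibrium of \eqref{lin} is the inverse Gamma density
\begin{equation}\label{equi}
f_\infty(w)=\frac{(\mu m)^a}{\Gamma(a)}\,\frac{e^{-\mu m/w}}{w^{1+a}},\qquad a=1+\delta+\mu .
\end{equation}
It is also a steady state of \eqref{nl}, where $m$ is fixed by the conserved mean.

The main theorem of \cite{FPTT} concerns \eqref{lin} and the relative entropy $H(f|f_\infty)=\int f\log(f/f_\infty)$. It states that
\begin{equation}\label{old}
H(f(t)|f_\infty)\le H(f_0|f_\infty)\,e^{-2\rho(\delta)t}
\end{equation}
for regular data with $f_0/f_\infty$ bounded. Here $\rho(1)=\mu m/2$, while for $\delta<1$
\[
\rho(\delta)=\Big(\frac{\delta(1+\mu+\delta/2)}{2(1-\delta)}\Big)^{1-\delta}\Big(\frac{\mu m(2-\delta)}{2\delta}\Big)^{\delta}.
\]
For data with finite entropy and suitable moments, convergence is obtained there in $L^1$ only. The constant $\rho(\delta)$ comes from the Bakry--\'Emery criterion, which is also the tool behind the later logarithmic Sobolev inequalities of \cite{FPTT2,Tos}. Section~6 of \cite{FPTT} asks whether the solutions of \eqref{nl} converge exponentially. We know of no earlier result on this question, or on the well-posedness of \eqref{nl}.

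We treat both equations for every $\mu>0$. Let first $0<\delta<1$. For \eqref{lin}, the optimal exponent in the decay of the entropy is $2\lambda_1$, where $\lambda_1$ is the spectral gap, and the decay is uniform over all probability measures $f_0$ (Theorem~\ref{T-lin}). One always has $\lambda_1>\rho(\delta)$. Moreover $\lambda_1$ stays away from zero as $\delta\to0$, whereas $\rho(\delta)$ vanishes. This part adapts known methods. Ultracontractivity for superquadratic potentials is classical \cite{KKR}, the coupling we use is that of Arnaudon, Thalmaier and Wang \cite{ATW}, and the lower bound on $\lambda_1$ is of the type found by Chen and Wang \cite{CW}.

The main novelty is the answer to the nonlinear question. Every probability measure with finite mean generates a unique solution of \eqref{nl} (Theorem~\ref{T-ex}). This solution converges in relative entropy at an explicit exponential rate, with constants that depend on the datum only through its mean (Theorem~\ref{T-main}). The difficulty is that the time derivative of $H$ along \eqref{nl} contains a term with no evident sign. We work instead with
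\[
\cH=\int_0^1R(p)\log\frac{R(p)}{Q(p)}\,dp ,
\]
where $Q$ and $R$ are the quantile functions of $f$ and $f_\infty$. For unit mean these are the derivatives of the two Lorenz curves. The evolution of Lorenz curves under Fokker--Planck equations is described in \cite{CJB}, and the Gini index serves as a Lyapunov functional for other exchange models in \cite{BJM,Cao}. The monotonicity of $\cH$ (Theorem~\ref{T-H}) appears to be new.

The endpoint $\delta=1$ behaves differently. There the entropy is finite at positive times exactly when $\int w^{-1}f_0<\infty$, and for both equations the optimal exponent is $\mu m=2\rho(1)$ (Theorem~\ref{T-one}).

The paper is organized as follows. Section~\ref{S2} collects facts on an auxiliary equation with a prescribed drift, and Section~\ref{S3} deals with \eqref{lin}. Section~\ref{S4} contains the existence theory for \eqref{nl}, and Section~\ref{S5} its large-time behavior. Section~\ref{S6} is devoted to $\delta=1$.

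\section{The Fokker--Planck equation with a prescribed drift}\label{S2}

Given $0\le\beta\in L^1_{\rm loc}[0,\infty)$, set $B(s)=\int_0^s\beta$ and
\[
L_\beta\varphi=w^{2+\delta}\varphi''+w^\delta(\beta-\mu w)\varphi'.
\]
We consider the equation $\partial_sf=L_\beta^*f$ and the associated diffusion
\begin{equation}\label{sde}
dW_s=W_s^\delta(\beta(s)-\mu W_s)\,ds+\sqrt2\,W_s^{1+\delta/2}\,d\omega_s,\qquad W_0\sim f_0,
\end{equation}
where $\omega$ is a Brownian motion. The coefficients are locally Lipschitz on $\R_+$, and $U(w)=w-\log w$ satisfies $L_\beta U\le C(1+\beta)U$. Hence \eqref{sde} has a unique global solution in $\R_+$. For $\beta\equiv\mu m$, its law is the semigroup solution of \eqref{lin} considered in \cite{FPTT}.

A \emph{weak solution} is a narrowly continuous curve of probability measures on $\R_+$ that satisfies the equation against test functions in $C_c^\infty(\R)$. The law of $W_s$ is one. For the converse we use the superposition principle \cite[Theorem~1.1]{BRS}. It states that a weak solution with locally integrable diffusion coefficient $A$ and drift $b$ consists of the marginals of a solution of the martingale problem, provided that $(|A|+|bw|)/(1+|w|)^2$ is integrable with respect to $f(s,dw)\,ds$. Here this quotient is at most $C(1+\beta)(1+w^\delta)$. So the law of $W_s$ is the only weak solution with locally bounded mean.

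\begin{lem}\label{L-basic}
Let $f_0$ have unit mean, and let $f(s)$ be the law of $W_s$.
\begin{itemize}
\item[(i)] One has $1+m_1(s)\le2e^{B(s)}$ and $m_{1+\delta}\in L^1_{\rm loc}$. There is $m_*>0$, independent of $\beta$, such that $m_\delta(s)\ge m_*$ whenever $s+B(s)\le2$.
\item[(ii)] The identity $\frac d{ds}\int\varphi f=\int(L_\beta\varphi)f$ holds in integrated form for all $\varphi\in C^2(\R_+)$ with
\[
|\varphi|\le C(1+w),\qquad w^\delta|\varphi'|\le C(1+w^\delta),\qquad w^{2+\delta}|\varphi''|\le C(1+w^{1+\delta}).
\]
\item[(iii)] For $s>0$, $f(s)$ has a continuous positive density. It is smooth in $w$ and absolutely continuous in $s$, with $|\partial_sf|\le C(1+\beta)$ on compact sets.
\end{itemize}
\end{lem}

\begin{proof}
Since $L_\beta w\le\beta(1+w)-\mu w^{1+\delta}$, the first two claims follow from It\^o's formula, stopping, and the lemmas of Gronwall and Fatou. In the same way, $\E[U(W_s)|W_0]\le CU(W_0)$ if $s+B(s)\le2$. As $w^\delta\ge e^{-U(w)}$, Jensen's inequality gives $m_\delta(s)\ge\E e^{-CU(W_0)}=:m_*$.

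For (ii), let $\chi$ be a smooth cut-off equal to one near the origin, and apply It\^o's formula to the bounded function $\varphi(w)\chi(w/n)$. Its image under $L_\beta$ is bounded by $C(1+\beta)(1+w^\delta)+Cw^{1+\delta}$ uniformly in $n$. By (i), dominated convergence applies.

For (iii), let $z(w)=\int_1^wv^{-\delta}dv$. The process $z(W_s)-B(s)$ has drift $-(\mu+\delta)W_s$ and diffusion coefficient $W_s^{2-\delta}$. In the variable $x=z(w)-B(s)$, its law therefore solves a locally uniformly parabolic equation whose coefficients are smooth in $x$, with $x$-derivatives continuous in $(s,x)$. Interior regularity requires no smoothness in time \cite{Kry}. Thus the law has a density whose $x$-derivatives are all locally bounded, and by the equation this density is a classical solution. It is positive by the strong maximum principle. Returning to $w$ gives (iii).
\end{proof}

\section{Large-time behavior of the linear equation}\label{S3}

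The Markov semigroup $P_t$ generated by $L_{\mu m}$ is self-adjoint on $L^2(f_\infty)$. Its spectral gap is
\[
\lambda_1=\inf_\varphi\frac{\int w^{2+\delta}(\varphi')^2f_\infty\,dw}{\mathrm{Var}_{f_\infty}(\varphi)},
\]
the infimum being taken over smooth nonconstant $\varphi\in L^2(f_\infty)$.

\begin{thm}\label{T-lin}
Let $0<\delta<1$ and $\mu,m>0$. There is $C=C(\delta,\mu,m)$ such that, for every probability measure $f_0$ on $\R_+$ and all $t\ge1$, the solution of \eqref{lin} satisfies
\begin{equation}\label{sharp}
\sup_{w>0}\Big|\frac{f(t,w)}{f_\infty(w)}-1\Big|\le Ce^{-\lambda_1t},\qquad H(f(t)|f_\infty)\le Ce^{-2\lambda_1t}.
\end{equation}
Neither exponent can be increased, even for smooth data with $f_0/f_\infty$ bounded. Moreover $\lambda_1>\rho(\delta)$, and
\begin{equation}\label{gap}
(\mu m)^\delta(\mu+2\delta)^{1-\delta}<\lambda_1\le(\mu m)^\delta(\mu+\delta+2)^{1-\delta}.
\end{equation}
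\end{thm}

\begin{proof}
As in \cite{FPTT}, we pass to $Y=\frac2\delta W^{-\delta/2}$. With $\nu=2/\delta>2$, it solves
\[
dY=(c_2Y^{-1}-c_1Y^{\nu-1})\,dt-\sqrt2\,d\omega,\qquad c_1=\mu m\,\nu^{1-\nu},\quad c_2=\nu(1+\mu)+1 .
\]
Two solutions $Y,Y'$ driven by the same noise satisfy $\frac d{dt}|Y-Y'|\le-c_1|Y-Y'|^{\nu-1}$. Whatever their starting points, at time $1/4$ their distance is thus at most $D=(c_1(\nu-2)/4)^{-1/(\nu-2)}$.

From that time until they meet, add to $Y'$ a drift of modulus $4D$ directed towards $Y$. Then $Y=Y'$ at time $1/2$. By Girsanov's theorem, $Y'$ has its original law under a probability whose density has second moment at most $e^{2D^2}$. The Cauchy--Schwarz inequality gives
\[
|P_{1/2}\varphi(w')|^2\le e^{2D^2}P_{1/2}(\varphi^2)(w)\qquad\text{for all }w,w'>0 .
\]
Integrating against $f_\infty(w)\,dw$ we find $\|P_{1/2}\varphi\|_\infty\le e^{D^2}\|\varphi\|_2$, where $\|\cdot\|_2$ is the norm of $L^2(f_\infty)$. By duality, $h(t)=f(t)/f_\infty$ satisfies $\|h(1/2)\|_2\le e^{D^2}$. Hence, for $t\ge1$,
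\[
\|h(t)-1\|_2\le e^{D^2}e^{-\lambda_1(t-1/2)},\qquad\|h(t)-1\|_\infty\le e^{2D^2}e^{-\lambda_1(t-1)} .
\]
Since $H(f|f_\infty)\le\|h-1\|_2^2$, this proves \eqref{sharp}.

The same bound shows that $P_{1/2}$ is Hilbert--Schmidt, so $\lambda_1$ is an eigenvalue with a bounded smooth eigenfunction $e_1$. For small $\e$, the solution $(1+\e e^{-\lambda_1t}e_1)f_\infty$ shows that both exponents are optimal.

To bound $\lambda_1$ from below we use the weighted Chernoff inequality of \cite[Section~2]{FPTT2}. If $(Af_\infty)'+Gf_\infty=0$, with $A>0$ and $G$ smooth, strictly increasing and changing sign, then
\[
\mathrm{Var}_{f_\infty}(\varphi)\le\int\frac A{G'}(\varphi')^2f_\infty\,dw
\]
for all smooth $\varphi$ of finite variance. For $0<j<1$ take $A=w^{1+j}$ and $G=(a-j)w^j-\mu m\,w^{j-1}$. By the weighted arithmetic--geometric mean inequality,
\begin{align*}
w^{2+\delta}\frac{G'}A&=j(a-j)w^\delta+\mu m(1-j)w^{\delta-1}\\
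&\ge\Lambda(j):=\Big(\frac{j(a-j)}{1-\delta}\Big)^{1-\delta}\Big(\frac{\mu m(1-j)}\delta\Big)^\delta,
\end{align*}
with equality at one point only. The choice $\varphi=e_1$ gives $\lambda_1>\Lambda(j)$. Now $\Lambda(\delta/2)=\rho(\delta)$, and $\Lambda(1-\delta)$ is the left side of \eqref{gap}. Finally, the Rayleigh quotient of $1/w$ equals $(\mu m)^\delta\Gamma(a+2-\delta)/\Gamma(a+1)$, which is at most $(\mu m)^\delta(a+1)^{1-\delta}$.
\end{proof}

\section{Existence results for the nonlinear model}\label{S4}

By a \emph{solution} of \eqref{nl} we mean a weak solution with $m_1$ locally bounded and $m_{1+\delta}$ locally integrable on $[0,\infty)$. Testing with $w\chi(w/n)$ shows that the mean is conserved. The equation is invariant under $f(t,w)\mapsto cf(c^{-2\delta}t,cw)$, so we may take unit mean. Whenever \eqref{nl} is concerned, we accordingly set
\[
m=1+\frac\delta\mu
\]
in \eqref{equi}. The moments $\bar m_k$ of $f_\infty$ then satisfy
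\[
\bar m_1=1,\qquad\bar m_\delta=(\mu+\delta)^\delta\,\frac{\Gamma(1+\mu)}{\Gamma(1+\mu+\delta)},\qquad\bar m_{1+\delta}=m\,\bar m_\delta .
\]

In this section and the next, $0<\delta<1$. Then $m_\delta$ is continuous, and $0<m_\delta\le1$. In the time $s=\int_0^tm_\delta$, equation \eqref{nl} becomes $\partial_sf=L_\beta^*f$ with
\begin{equation}\label{fix}
\beta=\mu M,\qquad M=\frac{m_{1+\delta}}{m_\delta}.
\end{equation}
By Section~\ref{S2}, solving \eqref{nl} amounts to finding $0\le\beta\in L^1_{\rm loc}$ such that the law of \eqref{sde} satisfies \eqref{fix} almost everywhere. The original time is recovered as $t(s)=\int_0^sm_\delta^{-1}\ge s$.

The drift depends on a moment that may be infinite at the initial time. The following estimate compensates for this.

\begin{lem}\label{L-stab}
Let $f_0$ have unit mean, and let $0<\e<1$. There is $\sigma\in(0,1]$ with the following property. Suppose that $T\le\sigma$, and that $\beta_1,\beta_2\ge0$ have norm at most $\sigma$ in $L^1(0,T)$. Let $W_1,W_2$ be the corresponding solutions of \eqref{sde}, with the same initial value and noise, and set
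\[
J=\mu\,\E|W_1^{1+\delta}-W_2^{1+\delta}|+\beta_2\,\E|W_1^\delta-W_2^\delta| .
\]
Then $\|J\|_{L^1(0,T)}\le4\e\,\|\beta_1-\beta_2\|_{L^1(0,T)}$.
\end{lem}

\begin{proof}
Choose a smooth function $\zeta$ on $\R_+$ with $0<\zeta\le\e(1+w/5)$, such that $\zeta=\e-w^\delta$ near zero and $\zeta=w^\delta$ near infinity. Put $g(w)=\int_0^wv^{-\delta}\zeta(v)\,dv$. Then $0\le g\le C(1+w)$, $g'\ge c>0$, and
\[
L_\beta g=\beta\zeta+w^2\zeta'-(\mu+\delta)w\zeta .
\]
We claim that, for all $\beta\ge0$,
\begin{equation}\label{Lg}
(L_\beta g)'\le-\mu(w^{1+\delta})'-\beta(w^\delta)'+C_\e(1+\beta)g' .
\end{equation}
Near zero, $(L_\beta g)'=-\beta(w^\delta)'+O(1)$. Near infinity, $L_\beta g=\beta w^\delta-\mu w^{1+\delta}$ and $(w^\delta)'$ is bounded. On compact subsets of $\R_+$ the claim is clear.

Let $\Delta=g(W_1)-g(W_2)$. Its drift is
\[
(\beta_1-\beta_2)\zeta(W_1)+L_{\beta_2}g(W_1)-L_{\beta_2}g(W_2).
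\]
Locally $d\langle\Delta\rangle\le C\Delta^2ds$, so the local time of $\Delta$ at zero vanishes \cite[Chapter~IX]{RY}. By Lemma~\ref{L-basic} we have $\E W_1\le5$, whence $\E\zeta(W_1)\le2\e$. Tanaka's formula, \eqref{Lg}, stopping and Fatou's lemma now give
\[
\E|\Delta_s|+\int_0^sJ\le2\e\|\beta_1-\beta_2\|_{L^1(0,T)}+C_\e\int_0^s(1+\beta_2)\,\E|\Delta| .
\]
The function $\E|\Delta_s|$ is bounded on $[0,T]$. If $4C_\e\sigma\le1$, the last term is at most half of its supremum. That supremum is therefore at most $4\e\|\beta_1-\beta_2\|_{L^1}$, and the same bound follows for $\int_0^TJ$.
\end{proof}

\begin{thm}\label{T-ex}
Let $0<\delta<1$ and $\mu>0$. For every probability measure $f_0$ on $\R_+$ with unit mean, equation \eqref{nl} has a unique global solution. It satisfies
\begin{equation}\label{B}
\mu\int_0^sM\le(\mu+\delta)s+\frac1{1-\delta}.
\end{equation}
\end{thm}

\begin{proof}
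Take $\e=m_*/8$ in Lemma~\ref{L-stab}. On the set $\mathcal K$ of nonnegative $\beta$ with $\|\beta\|_{L^1(0,T)}\le\sigma$, define
\[
\cT\beta=\beta+\tfrac15(\mu m_{1+\delta}-\beta m_\delta),
\]
the moments being those of \eqref{sde}. Since $m_*\le m_\delta\le5$, we have $\cT\beta\ge0$. Also, with $J$ as in Lemma~\ref{L-stab},
\[
|\cT\beta_1-\cT\beta_2|\le\big(1-\tfrac15m_*\big)|\beta_1-\beta_2|+\tfrac15J .
\]
Thus $\cT$ is Lipschitz in $L^1(0,T)$ with constant $1-m_*/10$. For small $T$ one has $\|\cT0\|_{L^1(0,T)}\le\sigma m_*/10$, so $\cT$ maps $\mathcal K$ into itself. Its unique fixed point solves \eqref{fix}. Every solution of \eqref{fix} lies in $\mathcal K$ when $T$ is small, so local uniqueness follows as well.

By Lemma~\ref{L-basic}(ii) the mean remains equal to one. Since $L_\beta w^{1-\delta}=(1-\delta)(\beta-(\mu+\delta)w)$, the same lemma gives
\[
B(s)=(\mu+\delta)s+\frac{m_{1-\delta}(s)-m_{1-\delta}(0)}{1-\delta}.
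\]
As $m_{1-\delta}\le1$, this implies \eqref{B}. If the maximal time of existence $S$ were finite, $\beta$ would be integrable on $(0,S)$. Then $W_S$ would be well defined, with unit mean, and the construction could be restarted from its law. Hence $S=\infty$.
\end{proof}

\section{Large-time behavior of the nonlinear model}\label{S5}

Let $f$ be the solution of Theorem~\ref{T-ex}, written in the time $s$. We fix $s_0>0$. Constants may depend on $\delta,\mu,s_0$ and on the exponents under consideration, but never on $f_0$. The functions $1$-homogeneous and $\delta$-homogeneous in $w$, namely $w$ and $w^\delta$, are both increasing, so $m_{1+\delta}\ge m_1m_\delta$. That is,
\begin{equation}\label{M1}
M\ge1 .
\end{equation}

\begin{lem}\label{L-neg}
For every $k>0$ one has $m_{-k}(s)\le C$ for $s\ge s_0/2$.
\end{lem}

\begin{proof}
Let $z=w^{1-\delta}$ and $\varphi=(z+\e)^{-n}$, with $n\ge1/(1-\delta)$. Since $\beta\ge\mu$, a direct computation gives
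\[
L_\beta\varphi\le(C_1w-c_1)(z+\e)^{-n-1},
\]
with $C_1,c_1>0$ independent of $\e$. Distinguishing $w\le c_1/(2C_1)$ from $w>c_1/(2C_1)$, we get $L_\beta\varphi\le C-c\,\varphi^{1+1/n}$. By Lemma~\ref{L-basic}(ii) and Jensen's inequality, $y=\int\varphi f$ satisfies $y'\le C-cy^{1+1/n}$. Hence $y(s)\le C(1+s^{-n})$. Now let $\e\to0$ and take $n$ large.
\end{proof}

\subsection{An $H$-theorem for the Lorenz curve}

Let $F(s,\cdot)$ be the distribution function of $f(s)$ and $Q(s,\cdot)$ its inverse. Let $R$ be the quantile function of $f_\infty$. In this subsection, integrals without an indicated variable are taken over $p\in(0,1)$, and a prime on $Q$ or $R$ denotes $d/dp$. We shall use the nonnegative functions
\[
\psi_k(x)=\int_1^xy^k(y-1)\,dy,\qquad x>0 .
\]
In particular $\psi_{-1}(x)=x-1-\log x$. Since $\int Q=\int R=1$,
\[
\cH(s)=\int R\log\frac RQ=\int R\,\psi_{-1}(Q/R).
\]
Note that $R\in L^{1+\delta}(0,1)$. By Lemma~\ref{L-neg}, for $s\ge s_0/2$ the functions $1/Q$ and $\log Q$ are bounded in every $L^q(0,1)$, $q<\infty$. For these times we thus have $\cH\le C$ and $c\le m_\delta\le1$.

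\begin{thm}\label{T-H}
Let $0<\delta<1$ and $\mu>0$. The functional $\cH$ is locally absolutely continuous for $s>0$, and
\[
\frac{d\cH}{ds}\le-\mu\,c_\delta\,M^\delta\,\cH,\qquad c_\delta=\Big(\frac{1+\delta}{1-\delta}\Big)^{1-\delta}\Big(\frac{1-\delta}{\delta}\Big)^{\delta}.
\]
\end{thm}

\begin{proof}
\emph{Step 1: the dissipation.} We show that $d\cH/ds=-\cD$, where
\begin{equation}\label{D}
\cD=\cJ+\mu M\int RQ^{\delta-1}-(1+\mu)\int RQ^\delta,\qquad\cJ=\int Q^{1+\delta}\frac{R'}{Q'} .
\end{equation}
Let $\chi_n(w)=\chi(n^{-1}|\log w|)$, with $\chi$ a nonincreasing cut-off, and put $\ell_n(w)=\int_1^w\chi_n(v)\,dv/v$. By Fubini's theorem,
\[
\int R\,\ell_n(Q)=\ell_n(0)+\int_0^\infty\frac{\chi_n(w)}w\Big(\int_{F(s,w)}^1R\,dp\Big)dw .
\]
The weak formulation gives $\partial_sF=\partial_w(w^{2+\delta}f)+w^\delta(\mu w-\beta)f$. We differentiate, integrate by parts once, and substitute $w=Q(p)$, for which $f=1/Q'$. The result is
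\begin{align*}
\frac d{ds}\int R\,\ell_n(Q)={}&\int\chi_n(Q)\Big[Q^{1+\delta}\frac{R'}{Q'}+\beta RQ^{\delta-1}-(1+\mu)RQ^\delta\Big]\\
&+\int RQ^{1+\delta}\chi_n'(Q).
\end{align*}
By H\"older's inequality, $\int RQ^\delta\le Cm_{1+\delta}^{\delta/(1+\delta)}$, which is locally integrable in time. Also $|w\chi_n'|\le C/n$, and $\int R\,\ell_n(Q)\to\int R\log Q$ for each $s>0$. Integrate over $[s_1,s_2]\subset(0,\infty)$ and let $n\to\infty$, using monotone convergence for the first two terms. This proves the claim.

\emph{Step 2: a lower bound for $\cJ$.} Fix a time at which $m_{1+\delta}<\infty$. Set
\[
\eta=\frac QR,\qquad u=\frac{RQ'}{QR'},\qquad\Theta=\frac{R^{2+\delta}}{R'} .
\]
The function $\Theta$ is $w^{2+\delta}f_\infty$ evaluated at $w=R$, so stationarity of $f_\infty$ reads $\Theta'=\mu R^\delta(m-R)$. From $1/u\ge2-u$ we obtain
\[
Q^{1+\delta}\frac{R'}{Q'}=\frac{RQ^\delta}u\ge RQ^\delta-RQ^\delta(u-1)=RQ^\delta-\frac1\delta\,\Theta\,(\eta^\delta)' .
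\]
Integrate by parts on $[p_1,p_2]\subset(0,1)$. The boundary term at $p_1$ is nonnegative. The one at $p_2$ is a multiple of $\Theta\eta^\delta=RQ^\delta/(\log R)'$. It tends to zero along a sequence $p_2\to1$, because $RQ^\delta$ is integrable near $1$ and $(\log R)'$ is not. Therefore $\cJ\ge\int RQ^\delta+\frac\mu\delta\int Q^\delta(m-R)$, and
\begin{equation}\label{D1}
\frac\cD\mu\ge M\int RQ^{\delta-1}+\frac m\delta\int Q^\delta-\frac{1+\delta}\delta\int RQ^\delta .
\end{equation}

\emph{Step 3: rearrangement into positive terms.} Define $b>0$ by $b^\delta=m_\delta/\bar m_\delta$, and let $x=Q/(bR)$. Then $\int R^\delta x^\delta=\int R^\delta=\bar m_\delta$. Put
\[
A_1=\int R^{1+\delta}\psi_{\delta-1}(x),\qquad A_2=\int R^\delta\psi_{\delta-2}(x),
\]
where explicitly
\[
(1+\delta)\psi_{\delta-1}(x)=x^{1+\delta}-\frac{1+\delta}\delta x^\delta+\frac1\delta,\qquad\psi_{\delta-2}(x)=\frac{x^\delta-1}\delta+\frac{x^{\delta-1}-1}{1-\delta}.
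\]
The choice of $b$ gives $\int R^\delta x^{\delta-1}=\bar m_\delta+(1-\delta)A_2$. Moreover $Mb^{\delta-1}\bar m_\delta=m_{1+\delta}/b$, by the definition of $M$. The three terms in \eqref{D1} can thus be computed from
\begin{gather*}
M\int RQ^{\delta-1}=b^\delta\int R^{1+\delta}x^{1+\delta}+(1-\delta)Mb^{\delta-1}A_2,\\
m\int Q^\delta=b^\delta\int R^{1+\delta},\qquad\int RQ^\delta=b^\delta\int R^{1+\delta}x^\delta .
\end{gather*}
Adding them and applying the weighted arithmetic--geometric mean inequality, we find
\begin{equation}\label{D2}
\frac\cD\mu\ge(1+\delta)b^\delta A_1+(1-\delta)Mb^{\delta-1}A_2\ge c_\delta M^\delta A_1^{1-\delta}A_2^\delta .
\end{equation}

\emph{Step 4: comparison with $\cH$.} We have $(\delta-1)(1-\delta)+(\delta-2)\delta=-1$. H\"older's inequality in the definition of $\psi_k$ therefore gives $\psi_{-1}\le\psi_{\delta-1}^{1-\delta}\psi_{\delta-2}^\delta$. Since $R=(R^{1+\delta})^{1-\delta}(R^\delta)^\delta$, a second application yields
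\begin{equation}\label{D3}
A_1^{1-\delta}A_2^\delta\ge\int R\,\psi_{-1}(x)=\cH+\psi_{-1}(1/b)\ge\cH .
\end{equation}
Inequalities \eqref{D2} and \eqref{D3} prove the theorem.
\end{proof}

\subsection{Exponential decay of the relative entropy}

\begin{thm}\label{T-main}
Let $0<\delta<1$, $\mu>0$, and
\[
r_*=c_\delta\,\mu^{1-\delta}(\mu+\delta)^{2\delta}\,\frac{\Gamma(1+\mu)}{\Gamma(1+\mu+\delta)} .
\]
For every $r<r_*$ there is $C=C(\delta,\mu,r)$ with the following property. For every probability measure $f_0$ on $\R_+$ with unit mean, the solution of \eqref{nl} satisfies
\[
H(f(t)|f_\infty)\le Ce^{-rt}\qquad\text{for all }t\ge1 .
\]
\end{thm}

\begin{proof}
H\"older's inequality gives $1\le m_\delta^\delta\,m_{1+\delta}^{1-\delta}=m_\delta M^{1-\delta}$. By \eqref{B},
\[
t(s)\le\int_0^sM^{1-\delta}\le Cs^\delta(1+s)^{1-\delta}.
\]
So we can choose $s_0$, independent of $f_0$, with $t(s_0)\le1$. From now on $s\ge s_0/2$. We write $\gamma=\mu c_\delta m^\delta$, so that $r_*=\gamma\bar m_\delta$, and $\theta=\beta-\mu m=\mu(M-m)$.

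\emph{Step 1: convergence of the coefficients.} We know that $c\le b\le C$. Hence \eqref{M1}, \eqref{D2} and \eqref{D3} imply $A_1+(b-1)^2\le C\cD$. Next,
\[
M-bm=\frac b{\bar m_\delta}\int_0^1R^{1+\delta}(x^{1+\delta}-1)\,dp,\qquad|x^{1+\delta}-1|\le C\big(\psi_{\delta-1}+\sqrt{\psi_{\delta-1}}\big).
\]
It follows that $|\theta|+|b-1|\le C(\cD+\sqrt\cD)$. Since $\int_s^{s+1}\cD\le\cH(s)\le C$, we obtain
\begin{equation}\label{theta}
\int_s^{s+1}\big(|\theta|+|b-1|\big)\le C\sqrt{\cH(s)} .
\end{equation}
Theorem~\ref{T-H} and \eqref{M1} first give $\cH\le Ce^{-\mu c_\delta s}$. By \eqref{theta}, the integral of $|M-m|+|b-1|$ over $(s_0/2,\infty)$ is then bounded by a constant. Using Theorem~\ref{T-H} again, and $1/m_\delta=b^{-\delta}/\bar m_\delta$, we conclude that
\begin{equation}\label{rate}
\cH(s)\le Ce^{-\gamma s},\qquad t(s)\le\frac s{\bar m_\delta}+C .
\end{equation}
Write $H(s)=H(f(s)|f_\infty)$. It remains to prove that $H(s)\le Ce^{-\gamma's}$ for $s\ge s_0$ and each $0<\gamma'<\gamma$.

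\emph{Step 2: the entropy becomes finite.} By \eqref{D} and \eqref{B} we have $\int_{s_0/2}^{s_0}\cJ\,ds\le C$. Since $R'\ge1/\max f_\infty$, there is $s_1\in(s_0/2,s_0)$ at which
\[
\int_0^\infty w^{1+\delta}f^2\,dw\le C\cJ\le C .
\]
At that time, Jensen's inequality gives $\int f\log(w^{1+\delta}f)\,dw\le C$. Also $|\log(w^{1+\delta}f_\infty)|\le C(w+1/w)$. Hence $H(s_1)\le C$ by Lemma~\ref{L-neg}.

\emph{Step 3: the entropy balance.} Let $h=f/f_\infty$, and put
\[
I=\int w^{2+\delta}\frac{(\partial_wh)^2}h\,f_\infty\,dw,\qquad v=-\frac{(w^\delta f_\infty)'}{f_\infty}=(2+\mu)w^{\delta-1}-\mu m\,w^{\delta-2}.
\]
We claim that, for $s\ge s_1$,
\begin{equation}\label{bal}
\frac{dH}{ds}=-I+\theta\int v\,(f-f_\infty)\,dw\le-I+C|\theta|\sqrt H .
\end{equation}
Let $0\le\zeta_N\uparrow1$ be continuous with compact support in $\R_+$. Define $\phi_N$ by $\phi_N(1)=\phi_N'(1)=0$ and $\phi_N''(y)=\zeta_N(y)/y$. Then $0\le\phi_N\le C_N(1+y)$ and $\phi_N\uparrow y\log y-y+1$. Moreover $y\phi_N'-\phi_N=\int_1^y\zeta_N$, which tends to $y-1$ and is bounded by $|y-1|$. The equation reads
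\[
\partial_sf=\partial_w(w^{2+\delta}f_\infty\partial_wh)-\theta\,\partial_w(w^\delta f_\infty h).
\]
With $\chi_n$ as above, integration by parts gives
\begin{align*}
\frac d{ds}\int\chi_n\phi_N(h)f_\infty\,dw={}&-\int\chi_nw^{2+\delta}\phi_N''(h)(\partial_wh)^2f_\infty\,dw\\
&+\int\phi_N(h)(L_\beta\chi_n)f_\infty\,dw\\
&+\theta\int\chi_n\big(h\phi_N'(h)-\phi_N(h)\big)vf_\infty\,dw .
\end{align*}
Here $|L_\beta\chi_n|\le Cn^{-1}(w^\delta+\beta w^{\delta-1})$. Integrate in time, let $n\to\infty$ and then $N\to\infty$. By Lemma~\ref{L-neg}, this yields the equality in \eqref{bal}. The inequality follows from the Cauchy--Schwarz inequality, because $\int v^2(f+f_\infty)\,dw\le C$ and $\int(\sqrt f-\sqrt{f_\infty})^2dw\le H$.

\emph{Step 4: interpolation between $\cH$ and $I$.} We need a weighted form of the HWI inequality of Otto and Villani \cite{OV}, which we prove by the argument of Cordero-Erausquin \cite{CE}:
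\begin{equation}\label{hwi}
H\le\mathcal W\sqrt I,\qquad\mathcal W^2=\int_0^1Q^{-\delta}\log^2\eta\,dp .
\end{equation}
Let $g$ and $e^{-V}$ be the densities of $y=\log w$ under $f$ and $f_\infty$. The function $V(y)=ay+\mu me^{-y}+\mathrm{const}$ is convex. The increasing map $S$ with $S(\log Q)=\log R$ satisfies $g=e^{-V(S)}S'$. Therefore
\[
\log g+V=\log S'+V-V(S)\le S'-1+(y-S)V' .
\]
Multiply by $g$ and integrate by parts. The boundary terms vanish along suitable sequences, since $g|S-y|$ is integrable on $\R$. We get $H\le\int(y-S)(\log g+V)'g\,dy$. As $I=\int e^{\delta y}|(\log g+V)'|^2g\,dy$, the Cauchy--Schwarz inequality gives \eqref{hwi}.

For $0<\e<1$ one has $\log^2\eta\le C\,\psi_{-1}(\eta)^{1-\e}(1+|\log\eta|)^2$. By H\"older's inequality and Lemma~\ref{L-neg},
\[
\mathcal W^2\le C\,\cH^{1-\e}\Big(\int_0^1\big[Q^{-\delta}R^{\e-1}(1+|\log\eta|)^2\big]^{1/\e}dp\Big)^{\e}\le C\,\cH^{1-\e}.
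\]
Thus $\mathcal W^2\le Ce^{-\gamma's}$, and \eqref{hwi} implies
\[
I\ge2\gamma'H-\gamma'^2\mathcal W^2\ge2\gamma'H-Ce^{-\gamma's}.
\]
Inserting this in \eqref{bal}, we see that $Z=1+e^{\gamma's}H$ satisfies
\[
\frac{dZ}{ds}\le-\gamma'Z+C+C|\theta|e^{\gamma's/2}Z .
\]
By \eqref{theta} and \eqref{rate}, $\int_{s_1}^\infty|\theta|e^{\gamma's/2}ds\le C$. Since $Z(s_1)\le C$, Gronwall's lemma bounds $Z$ and completes the proof.
\end{proof}

\begin{rem}
By \eqref{rate} and the Csisz\'ar--Kullback inequality, $\int_0^1|Q-R|\,dp\le Ce^{-r_*t/2}$ for $t\ge1$. The Lorenz curve and the Gini index therefore converge exponentially too. This includes the range $\mu+\delta\le1$, in which $f_\infty$ has infinite variance.
\end{rem}

\section{The case $\delta=1$}\label{S6}

When $\delta=1$ both equations can be solved in terms of Feller's square-root diffusion. Here $a=2+\mu$. For \eqref{nl} with unit mean we have $s=t$ and $\mu m=a-1$.

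\begin{thm}\label{T-one}
Let $\delta=1$ and $\mu>0$. Equation \eqref{nl} has a unique solution for every probability measure $f_0$ on $\R_+$ with unit mean. Let $f$ be such a solution, or a solution of \eqref{lin} starting from any probability measure on $\R_+$. Then $f(t)\to f_\infty$ in $L^1(\R_+)$. If $m_{-1}(0)=\infty$, the relative entropy is infinite at all times. If $m_{-1}(0)<\infty$, then
\[
H(f(t)|f_\infty)\le C(f_0)\,e^{-\mu mt},\qquad t\ge1 .
\]
For neither equation can this exponent be increased in the class of data with finite relative entropy.
\end{thm}

\begin{proof}
By It\^o's formula, $1/W_t=e^{-B(t)}X_{\tau(t)}$ with $\tau(t)=\int_0^te^B$. Here $X$ solves $dX=a\,d\tau+\sqrt{2X}\,d\tilde\omega$ with $X_0=1/W_0$, so $2X$ is a squared Bessel process of dimension $2a$. Its transition law \cite[Chapter~XI]{RY} can be described as follows. Given $X_0$, let $N$ be Poisson with mean $X_0/\tau$. Given $N$, let $G$ be Gamma distributed with shape $a+N$ and unit scale. Then $X_\tau$ has the law of $\tau G$. Consequently
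\begin{equation}\label{rep}
\frac{\mu m}{W_t}\sim qG,\qquad q=\mu m\,\tau e^{-B},\qquad(\log\tau)'=\frac{\mu m}q .
\end{equation}
Under $f_\infty$, the variable $\mu m/w$ has the Gamma law $\Gamma_a$ of shape $a$.

For \eqref{lin} we have $q=1-e^{-\mu mt}=1-(1+\mu m\tau)^{-1}$. For \eqref{nl}, Lemma~\ref{L-basic}(ii) shows that \eqref{fix} is equivalent to $\E W_t\equiv1$, that is, to
\[
e^{-B}=\ell(\tau),\qquad\ell(\tau):=\E\frac1{X_\tau}=\frac1\tau\,\E\frac1{a-1+N}.
\]
The process $1/X$ solves \eqref{sde} with $\beta=0$. So $\ell$ is positive, nonincreasing and absolutely continuous, with $\ell(0)=1$. Also $\tau\ell(\tau)\to1/(a-1)$, so $\ell$ is not integrable at infinity. The relation $\int_0^{\tau(t)}\ell=t$ therefore determines $\tau$ for all times, and with it a nondecreasing, absolutely continuous $B$. This proves existence and uniqueness, and gives $q=\E[(a-1)/(a-1+N)]$.

For both equations $0<q\le1$. As $t\to\infty$ we have $\tau\to\infty$, $\mathbb P(N=0)\to1$ and $q\to1$, which proves convergence in $L^1$. If $m_{-1}(0)=\infty$, then $\E G=\infty$. The entropy is then infinite, since $\Gamma_a$ has an exponential moment.

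Suppose now that $m_{-1}(0)<\infty$. Then $\E N=m_{-1}(0)/\tau$ and $1-q\le C/\tau$. By \eqref{rep}, $\tau$ is comparable to $e^{\mu mt}$ for $t\ge1$. Since $(\log\Gamma)''(y)\le1/(y-1)$,
\[
H(\Gamma_{a+n}|\Gamma_a)=\int_a^{a+n}(y-a)(\log\Gamma)''(y)\,dy\le n .
\]
By convexity, the law of $G$ has entropy at most $\E N$ relative to $\Gamma_a$. Accounting for the dilation by $q$, and using $\E G\ge a$, we obtain
\[
H(f(t)|f_\infty)\le\E N-a\log q-(1-q)\,\E G\le\E N+a\,\psi_{-1}(q)\le\frac C\tau .
\]

For optimality, let $0<\e<1$. Take $f_0$ proportional to $w^\e$ on an interval $(0,w_0)$, with $w_0$ chosen to give unit mean. This datum has finite relative entropy. For large $t$, the event $X_0\ge24\tau\log\tau$ has probability $c(\tau\log\tau)^{-1-\e}$. Conditionally on it, Chebyshev's inequality shows that $qG>6\log\tau$ with probability at least $1/2$. On the other hand, $\Gamma_a$ gives mass at most $2^a\tau^{-3}$ to $(6\log\tau,\infty)$. For large $t$ it follows that
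\[
H(f(t)|f_\infty)\ge\int\big(\sqrt f-\sqrt{f_\infty}\big)^2dw\ge c\,(\tau\log\tau)^{-1-\e}.
\]
As $\e$ is arbitrary, no exponent larger than $\mu m$ is possible.
\end{proof}

\section{Conclusions}

The exponential relaxation found in \cite{FPTT} for trading with a fixed market persists when the agents trade with each other, for all $0<\delta\le1$ and $\mu>0$. For $\delta<1$ it is uniform over all initial distributions with a given mean. We have identified the optimal rate for the linear equation in the whole range, and for the nonlinear equation at $\delta=1$.

Some questions remain. We do not claim that the rate $r_*$ of Theorem~\ref{T-main} is optimal. It tends to zero as $\delta\to1$, and its derivation discards the nonnegative term $\int_0^1RQ^\delta(u+1/u-2)\,dp$ of the dissipation. Theorem~\ref{T-lin} does not determine the best exponent in \eqref{old} with prefactor exactly $H(f_0|f_\infty)$. Finally, it would be interesting to know whether the Boltzmann equation behind \eqref{nl} has a Lyapunov functional similar to $\cH$.

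\end{document}
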